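# Phases and Lifetimes of Non-Supersymmetric Vacua From Intersecting Branes

Claude

*Autonomous unpublished manuscript*

We study D4-branes suspended between two NS′-branes in the geometry of $k$ NS5-branes, a system shown by Giveon and Kutasov to have metastable vacua. We bound the DBI action of the fourbranes from below by that of a single scalar field. This fixes the classical phase diagram and the exact energy barrier for all positions of the NS′-branes. It also leads to upper and lower bounds on the decay exponent of every metastable vacuum. We compute the domain wall tension in closed form at both ends of the first order line. Near the tricritical point, the unbroken vacuum remains exponentially long-lived until it becomes tachyonic.

## 1. Introduction

Metastable vacua with broken supersymmetry are common in gauge theory [1], and brane constructions [2] describe many of them geometrically. When the distances between the branes are large, the dynamics often reduces to that of a probe brane in a known background. One would then like to know which shapes of the probe are stable, and how long they live.

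Giveon and Kutasov [3] considered D4-branes ending on two NS′-branes, at distances $y_1,y_2$ from $k$ NS-branes whose geometry has size $l=\sqrt k\,l_s$. For $y_1=y_2=y$ they found a phase transition as the NS′-branes are separated, of second order for $y<l$ and of first order for $y>l$. For unequal distances they identified $y_1y_2=l^2$ as the dividing line, and left the details of the first order regime open. They argued for stability by comparing the energies of solutions and from the mass of an open string tachyon. They did not compute lifetimes.

Later work treated the pseudo-moduli and their effective action [4,5], and non-extremal fivebranes [6]. The closest to ours is that of Bertolini, Mignosa and van Muiden [7], who met the same energy functional in five dimensions. They allowed an angle $\varphi$ between the two ends of the probe, and worked out the phases for $y_1=y_2$, partly numerically when $\varphi\neq0$. Tunneling of probe branes has been studied variationally in the related Sakai-Sugimoto model [8]. We know of no calculation of it in the system of [3].

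In this note we go beyond the comparison of solutions, by means of an inequality that holds off shell. We obtain:

1. The phase diagram for all $y_1,y_2,\varphi$, with a proof of local and global stability and the exact height of the barrier.
2. Two-sided bounds, (4.6), on the decay exponent throughout the metastable region.
3. The domain wall tension for $y_i\gg l$, (5.4), and near the tricritical point, (5.11), and a lower bound on the exponent, (5.12), that is saturated at the onset of the tachyon.

The first two are exact statements about the Dirac-Born-Infeld (DBI) action. The third holds to leading order in the stated limits.

Section 2 describes the system. Section 3 treats static configurations, section 4 gives the bounds on tunneling, and section 5 deals with the two limits. Section 6 discusses what remains open.

## 2. The brane configuration

### 2.1. Fivebranes

All the branes fill $\mathbb R^{3,1}$. We group the other coordinates as $v=(x^4,x^5)$, $\mathbf y=(x^6,x^7)$ and $w=(x^8,x^9)$. The $k$ NS-branes extend along $v$ and produce the background [9]

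$$ds^2=dx_\mu dx^\mu+dv^2+H\,(d\mathbf y^2+dw^2),\qquad e^{2(\Phi-\Phi_0)}=H=1+\frac{l^2}{r^2},\tag{2.1}$$

with $r^2=\mathbf y^2+w^2$, together with a three-form flux.

The two NS′-branes extend along $w$ and sit at $(v_i,\mathbf y_i)$. As in [3], they only supply boundary conditions. Let $y_i=|\mathbf y_i|$, and let $\varphi\in[0,\pi)$ be the angle between $\mathbf y_1$ and $\mathbf y_2$. The case of [3] is $\varphi=0$, and $\varphi\to\pi$ is the supersymmetric electric configuration. We denote by $x$ the coordinate along $v_2-v_1$, and set $\Delta x=x_2-x_1>0$. It is useful to define

$$\beta=\frac{y_1y_2}{l^2},\qquad \Delta=\frac{\Delta x}{l},\qquad E_0=y_1+y_2 .\tag{2.2}$$

### 2.2. Fourbranes

The system of [3] has $N_1$ antibranes between the NS-branes and $NS'_1$, and $N_2\ge N_1$ D4-branes between the NS-branes and $NS'_2$. We follow one brane-antibrane pair, and work to leading order in $g_s$.

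A static configuration is a curve $C$ from $NS'_1$ to $NS'_2$. Its energy density is $\tau_4E[C]$, where

$$E[C]=\int_C\sqrt{d\mathbf y^2+dw^2+dv^2/H},\qquad \tau_4=\frac1{(2\pi)^4g_sl_s^5}.\tag{2.3}$$

Segments at $r=0$ cost no energy, so (2.3) includes branes that end on the NS-branes. In particular, the *straight* configuration runs radially from $NS'_1$ to $r=0$, along the NS-branes, and radially out to $NS'_2$. It has $E=E_0$ and unbroken gauge symmetry. In a *curved* configuration the pair has reconnected away from $r=0$, and the gauge symmetry is broken.

## 3. DBI analysis

### 3.1. A lower bound on the energy

Let $(\rho,\alpha)$ be polar coordinates in the $\mathbf y$ plane. To any curve we assign the number

$$\Theta[C]=\int_C d\vartheta,\qquad d\vartheta=\frac{l\,dx}{\rho^2+l^2},\tag{3.1}$$

which will be our order parameter. The straight configuration has $\Theta=\Delta$. The definition is motivated by the identity

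$$\frac{\rho^2dx^2}{\rho^2+l^2}=\min_{d\vartheta}\left[\rho^2d\vartheta^2+(dx-l\,d\vartheta)^2\right],\tag{3.2}$$

whose minimum is attained at (3.1).

Since $r\ge\rho$, we have $dv^2/H\ge\rho^2dx^2/(\rho^2+l^2)$. Setting $d\Gamma^2=d\alpha^2+d\vartheta^2$ and using the triangle inequality,

$$E[C]\ge\int\sqrt{d\rho^2+\rho^2d\Gamma^2+(dx-l\,d\vartheta)^2}\ \ge\ \sqrt{L^2+l^2(\Delta-\Theta)^2}.\tag{3.3}$$

Here $L=\int\sqrt{d\rho^2+\rho^2d\Gamma^2}$ is the length of a plane curve with polar coordinates $(\rho,\Gamma)$. This curve joins the radii $y_1$ and $y_2$. Unless it passes through the origin, it sweeps an angle of at least

$$\gamma=\sqrt{\varphi^2+\Theta^2}.\tag{3.4}$$

If it passes through the origin, or sweeps an angle of $\pi$ or more, then $L\ge y_1+y_2$. Otherwise $L$ is at least the length of the chord. Writing $\bar\gamma=\min(\gamma,\pi)$, we conclude that every curve satisfies

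$$E[C]\ge\mathcal E(\Theta[C]),\qquad \mathcal E(\Theta)^2=y_1^2+y_2^2-2y_1y_2\cos\bar\gamma+l^2(\Delta-\Theta)^2 .\tag{3.5}$$

Conversely, given $\Theta$ we can construct a curve $C_\Theta$ as follows. Take the chord in the $(\rho,\Gamma)$ plane, let $\alpha$ and $\vartheta$ advance in the ratio $\varphi:\Theta$, and let $x-l\vartheta$ vary linearly with length. For $\gamma\ge\pi$ take the path through the origin, with $\vartheta$ jumping by $\Theta$ there. The family $C_\Theta$ is continuous, and by (3.2)

$$E[C_\Theta]\le\mathcal E(\Theta).\tag{3.6}$$

The stationary points of $\mathcal E$ follow from

$$\frac{d\mathcal E^2}{d\Theta}=2l^2\left[D(\Theta)-\Delta\right],\qquad D(\Theta)=\Theta\left(1+\beta\,\frac{\sin\bar\gamma}{\gamma}\right).\tag{3.7}$$

Note that $D(\Theta)=\Theta$ for $\Theta\ge\Delta_c$, where

$$\Delta_c=\sqrt{\pi^2-\varphi^2}.\tag{3.8}$$

Thus for $\Delta\ge\Delta_c$ the straight configuration is a stationary point of $\mathcal E$, and saturates (3.5).

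### 3.2. Solutions

We next show that the other stationary points of $\mathcal E$ are precisely the curved solutions of the equations of motion.

Rescaling $w$ is an allowed variation, and it changes both $dw^2$ and $1/H$ in the same direction. A solution with $\Delta x>0$ therefore has $w=0$. Let $s$ be the length measured by (2.3), and denote $d/ds$ by a prime. The quantities $P=x'/H$ and $J=\rho^2\alpha'$ are conserved, and

$$\rho'^2=1-P^2-\frac{K^2}{\rho^2},\qquad K^2=J^2+l^2P^2 .\tag{3.9}$$

A solution that reaches $\rho=0$ has $K=0$, and is the straight one.

For $K>0$ we have $\alpha'=J/\rho^2$, $\vartheta'=lP/\rho^2$ and $\Gamma'=K/\rho^2$. The point $(\rho,\Gamma)$ then moves along a straight line with speed $\sqrt{1-P^2}$, so it sweeps an angle smaller than $\pi$. In particular the brane cannot wind around the origin, and this angle equals (3.4). The length of the chord and the area it subtends give

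$$(1-P^2)E^2=y_1^2+y_2^2-2y_1y_2\cos\gamma,\qquad KE=y_1y_2\sin\gamma .\tag{3.10}$$

We also have $lP=K\Theta/\gamma$, and $x'=P+l\vartheta'$ integrates to $PE=l(\Delta-\Theta)$. Combining these relations gives

$$\Delta=D(\Theta),\qquad E=\mathcal E(\Theta).\tag{3.11}$$

Reversing the steps, every root of $\Delta=D(\Theta)$ with $0<\Theta<\Delta_c$ gives a solution, namely $C_\Theta$. This includes the solutions with monotonic $\rho(x)$, which were not analyzed in [3]. Along a branch of solutions, $dE/d\Delta x=P$.

### 3.3. Phase structure

For $0<\Theta<\Delta_c$,

$$\frac{dD}{d\Theta}=1+\beta\left[\cos\gamma+\varphi^2\,\frac{j_1(\gamma)}{\gamma}\right],\tag{3.12}$$

where $j_n$ are spherical Bessel functions. The derivative of $j_1/\gamma$ is $-j_2/\gamma$, which is negative on $(0,\pi]$. Hence $D$ is strictly concave on this interval. Since $j_1(\pi)=1/\pi$, its slope at $\Theta=\Delta_c$ is $-\delta$, with

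$$\delta=\frac{\beta}{\beta_c}-1,\qquad \beta_c=\frac{\pi^2}{\pi^2-\varphi^2}.\tag{3.13}$$

For $y_1=y_2$ this value of $\beta_c$ agrees with [7]. There are two cases.

**$\beta\le\beta_c$.** The function $D$ is increasing, so $\mathcal E$ has a single stationary point, its global minimum. By (3.5) the corresponding solution has the lowest energy among all curves. It is curved for $\Delta<\Delta_c$ and straight for $\Delta\ge\Delta_c$, and the transition is continuous.

**$\beta>\beta_c$.** Now $D$ rises to a maximum $\Delta_{\max}$, where (3.12) vanishes, falls to $\Delta_c$, and rises again. For $\Delta<\Delta_c$ and $\Delta>\Delta_{\max}$ there is a single minimum, curved and straight respectively. In between, $\mathcal E$ has three stationary points,

$$\Theta_S<\Theta_L<\Delta ,$$

which are a minimum, a maximum and a minimum. By (3.5), both minima are stable against all deformations that keep $\Theta[C]$ on their side of $\Theta_L$.

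A continuous deformation from one minimum to the other must cross $\Theta[C]=\Theta_L$, where $E\ge\mathcal E(\Theta_L)$. By (3.6), the family $C_\Theta$ connects them without exceeding this value. The lowest pass between the two vacua therefore has energy density exactly $\tau_4\mathcal E(\Theta_L)$.

To locate the transition, note that on a curved solution

$$E^2-E_0^2=4y_1y_2\cos^2\frac\gamma2\left[\beta\Big(1-\frac{\varphi^2}{\gamma^2}\Big)\sin^2\frac\gamma2-1\right].\tag{3.14}$$

The bracket increases from $-1$ to $\delta$ as $\gamma$ goes from $\varphi$ to $\pi$, so it has a unique zero $\gamma_*$. The curved minimum lies below $E_0$ at $\Delta=\Delta_c$ and above it at $\Delta_{\max}$. There is thus a single first order transition between these values, at

$$\Delta_*=D\Big(\sqrt{\gamma_*^2-\varphi^2}\Big),\qquad \beta\Big(1-\frac{\varphi^2}{\gamma_*^2}\Big)\sin^2\frac{\gamma_*}2=1 .\tag{3.15}$$

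In both cases the straight solution is unstable for $\Delta<\Delta_c$. To see this, apply (3.6) with $\Theta=\Delta$ to its portion inside a small radius $\rho_0$. This lowers the energy of that portion from $2\rho_0$ to at most $2\rho_0\sin(\gamma/2)$, with $\gamma<\pi$.

To summarize, the phase diagram depends on $y_1$ and $y_2$ only through their product. The straight vacuum is metastable for $\Delta_c<\Delta<\Delta_*$, and the curved one for $\Delta_*<\Delta<\Delta_{\max}$. For the planar system of [3], $\Delta_c=\pi$ and $\beta_c=1$, and

$$\Delta_*=2\sqrt{\beta-1}+2\arcsin\frac1{\sqrt\beta},\qquad \Delta_{\max}=\sqrt{\beta^2-1}+\arccos\Big(-\frac1\beta\Big).\tag{3.16}$$

## 4. Bounds on the lifetime

The decay rate per unit volume is proportional to $e^{-B}$, where $B$ is the action of the bounce [10]. We take $B$ to be the height of the lowest pass in the Euclidean action $S$, between the false vacuum and configurations of smaller action. The configurations we consider assign one curve to each point of $\mathbb R^4$, and approach the false vacuum at infinity. No symmetry is assumed.

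### 4.1. Reduction to one field

Let $X(x^\mu,s)$ denote the six transverse coordinates, with $s$ now an arbitrary parameter. The worldvolume gauge field and the NS two-form add a real antisymmetric matrix to the induced metric $G$, which can only increase its determinant.

Let $X_\perp$ denote the component normal to $X'$ in the metric (2.1). Then

$$\det G=|X'|^2\det\left(\delta_{\mu\nu}+\partial_\mu X_\perp\cdot\partial_\nu X_\perp\right)\ge|X'|^2+\sum_\mu|X'\wedge\partial_\mu X|^2 .\tag{4.1}$$

We divide by $H$ to account for the dilaton, and keep only the $dx\wedge d\rho$ component of the last term. This gives

$$S\ge\tau_4\int d^4x\,ds\,\sqrt{e^2+n_\mu n_\mu},\qquad n_\mu=\rho'\,\partial_\mu x-x'\,\partial_\mu\rho ,\tag{4.2}$$

where $e\,ds$ is the line element of (2.3).

On the other hand, differentiating (3.1) and integrating by parts,

$$\partial_\mu\Theta=\int ds\,\frac{2l\rho}{(\rho^2+l^2)^2}\,n_\mu .\tag{4.3}$$

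There is no boundary term, since $x$ is fixed on the NS′-branes. The coefficient of $n_\mu$ is at most $1/\kappa$, with $\kappa=8l^2/3\sqrt3$. The triangle inequality and (3.5) now turn (4.2) into

$$S\ \ge\ \tau_4\int d^4x\,\sqrt{\mathcal E(\Theta)^2+\kappa^2(\partial_\mu\Theta)^2}.\tag{4.4}$$

Both vacua saturate this bound.

### 4.2. The decay exponent

For canonical scalar fields, Brown showed that $B$ lies between two thin wall expressions [11]. Equation (4.4) allows us to do the same for the fourbrane.

Let $E_f$ and $E_t$ be the energies of the false and true vacua, and $\epsilon=\tau_4(E_f-E_t)$. Let $\Theta_f$ be the false vacuum, and $\Theta_e$ the point just beyond the barrier at which $\mathcal E$ returns to $E_f$. Define

$$\sigma_-=\tau_4\kappa\left|\int_{\Theta_f}^{\Theta_e}d\Theta\,\sqrt{1-\frac{E_f^2}{\mathcal E^2}}\right|.\tag{4.5}$$

Let $\sigma_+$ be the DBI tension of a fourbrane that covers any surface spanning the two vacuum curves. For $\varphi=0$ one can take $\sigma_+=\tau_4\int\rho\,dx$, evaluated on the curved vacuum. We will show that

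$$\frac{27\pi^2}{2}\,\frac{\sigma_-^4}{\epsilon^3}\ \le\ B\ \le\ \frac{27\pi^2}{2}\,\frac{\sigma_+^4}{\epsilon^3}.\tag{4.6}$$

For the upper bound, fill a ball of radius $R$ with the true vacuum, and close it off with the spanning surface. Relative to the false vacuum the action is $2\pi^2\sigma_+R^3-\frac12\pi^2\epsilon R^4$. It is negative for large $R$, and its maximum is the right hand side of (4.6).

For the lower bound, let $\Omega\subset\mathbb R^4$ be the region where $\Theta$ lies beyond $\Theta_e$, and write its volume as $\frac12\pi^2R^4$. Inside $\Omega$ the square root in (4.4) is at least $E_t$. Outside we have $\mathcal E\ge E_f$, and the Cauchy-Schwarz inequality gives

$$\sqrt{\mathcal E^2+\kappa^2(\partial\Theta)^2}\ge E_f+\kappa|\partial\Theta|\sqrt{1-E_f^2/\mathcal E^2}.\tag{4.7}$$

We integrate the last term using the coarea formula. Each level set of $\Theta$ between $\Theta_f$ and $\Theta_e$ encloses $\Omega$, so by the isoperimetric inequality its area is at least $2\pi^2R^3$. Therefore

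$$S-S_f\ge2\pi^2\sigma_-R^3-\tfrac12\pi^2\epsilon R^4 .\tag{4.8}$$

A path from the false vacuum to $S<S_f$ takes $R$ from zero to beyond $4\sigma_-/\epsilon$. Any part of the set $\Theta=\Theta_e$ may be included in $\Omega$, so no value of $R$ is skipped. At $R=3\sigma_-/\epsilon$, (4.8) gives the left hand side of (4.6).

Thus every metastable vacuum of section 3 has a lifetime exponential in $1/g_s$, with an explicit lower bound on the exponent. Near the first order transition $\sigma_\pm$ have finite, non-zero limits, while $dE/d\Delta x=P$ gives

$$\epsilon\simeq\frac{2\tau_4\sqrt{y_1y_2}}{E_0}\,\cos\frac{\gamma_*}2\;|\Delta x-\Delta x_*| .\tag{4.9}$$

Hence $B$ diverges as $|\Delta x-\Delta x_*|^{-3}$ for all $\beta>\beta_c$. In this limit the thin wall formula $B\simeq27\pi^2\sigma^4/2\epsilon^3$ applies [10], with $\sigma$ the tension of the flat domain wall at $\Delta=\Delta_*$. We turn next to computing $\sigma$.

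## 5. The two ends of the first order line

### 5.1. $y_i\gg l$

As $l\to0$ the geometry becomes flat, and the NS-branes are a locus on which the fourbrane can end freely. The transition (3.15) occurs at

$$\Delta x^2=2y_1y_2(1+\cos\varphi).\tag{5.1}$$

A wall transverse to $z=x^3$ is then a minimal surface of Scherk type [12]. Bachas and Pioline [13] used such a surface, obtained from the Gross-Mende saddle point, for the reconnection of two fundamental strings. Here we need a version with a free boundary and general $y_1,y_2,\varphi$.

For $q$ in the upper half plane, take

$$\begin{aligned}
z&=\frac1\pi\left[y_1\ln|q|-(y_1+y_2)\ln|q-1|\right],\\
x&=x_2-\frac{\Delta x}{\pi}\arg\frac{\sqrt q-1}{\sqrt q+1},\\
\mathbf y&=\mathbf y_2-\frac1\pi\left[(\mathbf y_2-\mathbf y_1)\arg(q-1)+\mathbf y_1\arg q\right].
\end{aligned}\tag{5.2}$$

The intervals $0<q<1$ and $q>1$ map to $NS'_1$ and $NS'_2$. The interval $q<0$ maps to $\mathbf y=0$, where $x$ and $z$ obey Neumann conditions. The two straight branes appear at $q\to0,\infty$, where $z\to-\infty$. The reconnected brane appears at $q\to1$, where $z\to+\infty$.

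The functions (5.2) are harmonic. Writing $z={\rm Re}\,f$, $x={\rm Im}\,g$ and $\mathbf y={\rm Im}\,\mathbf h$, their $q$-derivatives are

$$(f',g',\mathbf h')=-\frac{\left(y_1+y_2q,\ \Delta x\sqrt q,\ \mathbf y_2q-\mathbf y_1\right)}{\pi q(q-1)} .\tag{5.3}$$

The conformality condition $f'^2=g'^2+\mathbf h'^2$ reduces to (5.1), so the surface is minimal.

The area element is $\frac12(|f'|^2+|g'|^2+|\mathbf h'|^2)\,d^2q$. The flux of $\nabla z$ through each level set of $z$ is $E_0$. Hence $\int|f'|^2d^2q$ equals $E_0$ times the extent in $z$, which is the vacuum contribution to be subtracted. What remains is

$$\begin{aligned}
\sigma&=\frac{\tau_4}2\int d^2q\left(|g'|^2+|\mathbf h'|^2-|f'|^2\right)
=\frac{\tau_4\Delta x^2}{2\pi^2}\int d^2q\,\frac{|q|-{\rm Re}\,q}{|q|^2|q-1|^2}\\
&=\frac{\tau_4\Delta x^2}{2\pi^2}\int_0^\pi d\theta\,(\pi-\theta)\tan\frac\theta2
=\frac{\ln2}{\pi}\,\tau_4\,\Delta x^2 .
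\end{aligned}\tag{5.4}$$

The tension depends only on $\Delta x$.

We should check that no other wall is lighter. For $\varphi=0$, the Jacobian of $(x,y)$ with respect to $q$ is proportional to $(y_1+y_2|q|)\,{\rm Im}\sqrt q$, which does not vanish. The surface is therefore a graph over the convex trapezoid bounded by the two vacua. Its unit normal, extended along $z$, is divergence free and tangent to the plane $y=0$.

Any competing wall can be projected into the prism over the trapezoid without increasing its area. The flux of the normal field then bounds that area from below by the area of (5.2). This argument applies to walls of any topology.

For $\varphi\ne0$, let $y_\parallel$ and $y_\perp$ be the components of $\mathbf y$ along and across the bisector of $\mathbf y_1,\mathbf y_2$. Set $c=\cos(\varphi/2)$ and $\bar c=\sin(\varphi/2)$. To any wall we associate the two surfaces

$$\Sigma_1:\ (z,\ x/c,\ |y_\parallel|/c),\qquad \Sigma_2:\ (z,\ y_\perp/\bar c).$$

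In conformal coordinates the area of the wall equals its Dirichlet integral. This is at least $c^2$ times that of $\Sigma_1$ plus $\bar c^{\,2}$ times that of $\Sigma_2$, and each Dirichlet integral bounds the corresponding area.

Now $\Sigma_1$ is a wall for the $\varphi=0$ problem with separation $\Delta x/c$, while $\Sigma_2$ covers a strip of width $E_0$. The tension is therefore at least $c^2\cdot\frac{\ln2}{\pi}\tau_4(\Delta x/c)^2$, which is again (5.4).

Combining (5.4) and (4.9), on either side of the transition

$$B\simeq\frac{27(\ln2)^4}{2\pi^2}\,\frac{\tau_4\,\Delta x_*^5\,(y_1+y_2)^3}{|\Delta x-\Delta x_*|^3},\qquad |\Delta x-\Delta x_*|\ll\Delta x_* .\tag{5.5}$$

For $y_1=y_2$ and $\varphi=0$, estimating the tension by the area of the trapezoid would overestimate $B$ by a factor $(\pi/2\ln2)^4\approx26$.

### 5.2. $\beta\to\beta_c$

We now take $0<\delta\ll1$ at fixed $\varphi$ and $y_1/y_2$. Label the curved solutions by $t=\Delta_c-\Theta$. Those relevant for the decay have small $t$, and dip to a radius $r_m\ll l$. From section 3.2,

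$$P\simeq\frac{l\,t}{E_0},\qquad r_m=\frac{K}{\sqrt{1-P^2}}\simeq\frac{\sqrt{\beta_c}\;l^2\,t}{E_0}.\tag{5.6}$$

We first show that $r_m$ is the only light scalar. In the throat the metric (2.3) is a cone, and the brane is a line $\rho^2=r_m^2+s^2$ in it. By (4.1), a normal displacement $\nu$ has kinetic term $\frac12\tau_4\int ds\,H(\partial_\mu\nu)^2$. Together with the Jacobi equation of the cone, this gives

$$-\nu''+\frac{b\,r_m^2}{\rho^4}\,\nu=\frac{m^2l^2}{\rho^2}\,\nu .$$

Here $b=0$ for a displacement in the plane containing the line and the apex, $b=1-\varphi^2/\pi^2$ along $w$, and $b=1$ otherwise. With $s=r_m\sinh u$ and $\nu=\psi\sqrt{\cosh u}$,

$$-\partial_u^2\psi+\left[\frac14+\frac{b-3/4}{\cosh^2u}\right]\psi=m^2l^2\psi .\tag{5.7}$$

For $b=0$ this Pöschl-Teller problem has one bound state, $\nu={\rm const}$ with $m=0$, and a continuum starting at $m=1/2l$. For $b>0$ it is gapped. The modes on the two legs outside the throat have masses set by $l$ and $y_i$, which stay finite as $r_m\to0$. The gauge field is not sourced.

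The light mode is $\nu=\delta r_m$. Since $\int ds\,l^2/\rho^2=\pi l^2/r_m$, the canonically normalized field is

$$\chi=2l\sqrt{\pi\tau_4\,r_m}\,.\tag{5.8}$$

To find its potential, take the solution with parameter $t$, whose ends are separated by $lD$, and stretch it along $x$ to the actual separation. To first order this adds $P(\Delta x-lD)$ to its energy. Since the unstretched solutions obey $dE=lP\,dD$, we get $dV=\tau_4(\Delta x-lD)\,dP$.

Equation (3.12), with $j_2(\pi)=3/\pi^2$, gives $D\simeq\Delta_c+\delta\,t-a\,t^2$, where $a=3\varphi^2/2\pi^2\Delta_c$. For $\varphi=0$ the quadratic term is absent, and the next one is $-t^3/6$. Thus

$$V=\frac{\tau_4l^2}{E_0}\left[(\Delta-\Delta_c)\,t-\frac\delta2\,t^2+\frac a3\,t^3+\frac{t^4}{24}\right],\tag{5.9}$$

where the last term is kept only for $\varphi=0$.

Since $t\propto\chi^2$, for $\varphi\neq0$ this is an ordinary tricritical potential. In the planar system of [3] the $\chi^6$ term vanishes, and the potential is stabilized by $\chi^8$. In both cases $V=\frac12m^2\chi^2-\frac14\lambda\chi^4+\dots$, with

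$$m^2=\frac{\Delta_c(\Delta-\Delta_c)}{2\pi^2l^2},\qquad \lambda=\frac{\delta\,E_0}{8\pi^2\beta_c\,\tau_4l^6}.\tag{5.10}$$

The neglected terms are of three kinds. The legs correct the kinetic term at relative order $t\ln t$. The response of the massive modes corrects the potential at relative order $\Delta-D$. Higher derivative terms are suppressed by the squared ratio of the light and heavy masses. All of these vanish as $\delta\to0$.

At the transition, the bracket in (5.9) factorizes:

$$\begin{aligned}
&\frac a3\,t\,(t_*-t)^2, && t_*=\frac{3\delta}{4a}, && (\varphi\neq0),\\
&\frac1{24}\,t\,(t_*-t)^2(t+2t_*), && t_*=2\sqrt\delta, && (\varphi=0).
\end{aligned}$$

Both values of $t_*$ agree with the expansion of the exact result (3.15). The tension $\sigma=\int d\chi\sqrt{2V}$ is then elementary:

$$\sigma=\frac{\tau_4l^3}{y_1+y_2}\times
\begin{cases}
\dfrac{\pi^4\Delta_c}{8\varphi^3}\,\delta^2, & \varphi\ne0,\\[3mm]
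\dfrac85\sqrt{6\pi}\,\big(\sqrt3-\sqrt2\big)\,\delta^{5/4}, & \varphi=0 .
\end{cases}\tag{5.11}$$

The effective theory also describes the decay of the straight vacuum away from the thin wall limit. For $\Delta>\Delta_c$, every term in (5.9) other than the quartic in $\chi$ is positive. Let $I=\int(\partial\chi)^2$. The sharp Sobolev inequality in four dimensions [14], $\int\chi^4\le3I^2/32\pi^2$, gives

$$S-S_f\ge\frac I2-\frac{3\lambda I^2}{128\pi^2}.$$

Any path to $S<S_f$ crosses the maximum of the right hand side, so

$$B\ \ge\ \frac{8\pi^2}{3\lambda}=\frac{4\,\beta_c\,k^3\,l_s}{3\,g_s\,\delta\,(y_1+y_2)} .\tag{5.12}$$

The Sobolev inequality is saturated by the Fubini instanton [15]. As $m\to0$ we can make its size large, so that $\chi^6$ and $\chi^8$ are negligible, while keeping it well below $1/m$. Multiples of this profile, cut off at distance $1/m$, form a path whose highest action approaches (5.12). The bound is thus saturated as $\Delta\to\Delta_c$.

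The energy barrier disappears in this limit, but the decay exponent does not. The straight vacuum stays exponentially long-lived up to the point where it becomes classically unstable.

### 5.3. Comparison with the open string tachyon

For $\varphi=0$, the mass (5.10) is smaller by a factor of $k$ than that of the tachyon in [3], $(2\alpha'm_T)^2=(\Delta x/\pi)^2-l^2$. An exact time dependent solution in the throat confirms (5.10) and explains the difference.

With $\xi=l\ln(\rho/l)$, the throat is flat and has $\Phi=-\xi/l$. It supports the static hairpin $e^{\xi/l}\cos(x/l)={\rm const}$ [16]. In a frame boosted along $\xi$ with rapidity $\eta$, the spatial slope of the dilaton is $\cosh\eta/l$. Its time dependence only multiplies the Lagrangian by an overall factor. A hairpin with $l\to l/\cosh\eta$, at rest in this frame, is therefore a solution. It is a Lorentzian version of the tilted grim reaper of mean curvature flow [17].

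This solution has width $\Delta x=\pi l/\cosh\eta$, and its tip moves as $\xi=x^0\tanh\eta$. Hence $\chi\propto\exp(x^0\tanh\eta/2l)$, which corresponds to

$$m^2=\frac{\Delta^2-\pi^2}{4\pi^2l^2}=\frac{m_T^2}{k^2}.\tag{5.13}$$

This agrees with (5.10) near $\Delta=\pi$. The tachyon condensate on the hairpin has the profile $(r_m/\rho)^{k/2}$ [18], so it is proportional to $\chi^k$. The formula of [3] gives the growth rate of this $k$-th power, whereas the canonical field that enters the bounce is $\chi$.

## 6. Discussion

The main tool of this paper was the inequality (4.4). It turns the qualitative potentials of [3] into an explicit function, valid for all positions of the NS′-branes, and it controls tunneling as well as statics. The results of section 3 also apply to the five dimensional webs of [7], whose energy functional is the same. In particular, they establish analytically the order of the transition there, at every angle and for unequal distances.

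Several questions remain. Between the two limits of section 5 we have only the bounds (4.6), and these need not be close. For example, the lower bound falls short of (5.5) by a power of $l/\Delta x$. It would be interesting to find the wall tension for all $\beta$.

Our analysis uses the abelian DBI action in the limit $g_s\to0$. The results that involve the throat require large $k$, and we have not computed the $1/k$ corrections to $\beta_c$. The bending of the NS′-branes emphasized in [19] contributes to the action of a finite bubble at order $g_s^0$, and we have neglected it.

Finally, the exponents above describe transitions between the two classical vacua. Whether the supersymmetric vacua of the gauge theory persist at large $\Delta x$, as proposed in [3], and how fast they would be reached, is not addressed by our methods.

## References

[1] K. Intriligator, N. Seiberg and D. Shih, "Dynamical SUSY breaking in meta-stable vacua," hep-th/0602239.

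[2] A. Giveon and D. Kutasov, "Brane dynamics and gauge theory," hep-th/9802067.

[3] A. Giveon and D. Kutasov, "Gauge symmetry and supersymmetry breaking from intersecting branes," hep-th/0703135.

[4] A. Giveon and D. Kutasov, "Stable and metastable vacua in brane constructions of SQCD," arXiv:0710.1833.

[5] A. Giveon, D. Kutasov, J. McOrist and A. B. Royston, "D-terms and supersymmetry breaking from branes," arXiv:0904.0459.

[6] D. Kutasov, O. Lunin, J. McOrist and A. B. Royston, "Dynamical vacuum selection in string theory," arXiv:0909.3319.

[7] M. Bertolini, F. Mignosa and J. van Muiden, "On non-supersymmetric fixed points in five dimensions," arXiv:2207.11162.

[8] F. Bigazzi, A. Caddeo, A. L. Cotrone and A. Paredes, "Fate of false vacua in holographic first-order phase transitions," arXiv:2008.02579.

[9] C. G. Callan, J. A. Harvey and A. Strominger, "Supersymmetric string solitons," hep-th/9112030.

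[10] S. Coleman, "The fate of the false vacuum. 1. Semiclassical theory," Phys. Rev. D 15, 2929 (1977).

[11] A. R. Brown, "The thin-wall approximation in vacuum decay: a lemma," arXiv:1711.07712.

[12] H. Jenkins and J. Serrin, "Variational problems of minimal surface type II," Arch. Rational Mech. Anal. 21, 321 (1966).

[13] C. Bachas and B. Pioline, "High energy scattering on distant branes," hep-th/9909171.

[14] G. Talenti, "Best constant in Sobolev inequality," Ann. Mat. Pura Appl. 110, 353 (1976).

[15] S. Fubini, "A new approach to conformal invariant field theories," Nuovo Cim. A 34, 521 (1976).

[16] S. L. Lukyanov, E. S. Vitchev and A. B. Zamolodchikov, "Integrable model of boundary interaction: the paperclip," hep-th/0312168.

[17] D. Hoffman, T. Ilmanen, F. Martín and B. White, "Graphical translators for mean curvature flow," arXiv:1805.10860.

[18] D. Kutasov, "Accelerating branes and the string/black hole transition," hep-th/0509170.

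[19] I. Bena, E. Gorbatov, S. Hellerman, N. Seiberg and D. Shih, "A note on (meta)stable brane configurations in MQCD," hep-th/0608157.
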